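\documentclass[11pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Inequalities of higher order for rank moments]{Inequalities of higher order for moments of higher ranks}
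\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garvan proved that the even moments of the crank exceed those of the rank. Dixit and Yee showed, more generally, that the $r$-th moment of Garvan's $T$-rank decreases with $T$. We prove that, for every $n$, the finite differences of this moment with respect to $T$ alternate in sign up to order $\frac r2+1$, and that this fails for every higher order. We also find the asymptotics of the differences of all orders. From order $\frac r2+1$ on, the usual main terms cancel and the growth is governed by a Mordell integral. This decides every linear inequality with constant coefficients among the $r$-th moments for large $n$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
Dyson's rank \cite{Dy} and the crank of Andrews and Garvan \cite{AG} were designed to account for Ramanujan's congruences for the partition function $p(n)$. Garvan \cite{Ga94} showed that they are the first two members of an infinite family. For a positive odd integer $T$, the numbers $N_T(m,n)$ attached to his $T$-rank are given by
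\begin{equation}\label{eqn_def}
\sum_{n=0}^\infty N_T(m,n)q^n=\frac{1}{(q)_\infty}\sum_{j=1}^\infty(-1)^{j-1}q^{\frac j2(Tj-1)+|m|j}(1-q^j),
\end{equation}
where $(q)_L:=\prod_{i=1}^L(1-q^i)$. The case $T=1$ is the crank, and $T=3$ is the rank. For a positive even integer $r$ we consider the moments
\[ m_T^r(n):=\sum_{m\in\Z}m^rN_T(m,n),\]
which for $T=1$ and $T=3$ go back to Atkin and Garvan \cite{AtG}.

Much of the interest in these moments comes from an inequality. Andrews \cite{An08} found that $m_1^2(n)-m_3^2(n)=2\,\spt(n)$, where $\spt(n)$ counts the smallest parts in all partitions of $n$. Garvan conjectured that $m_1^r(n)>m_3^r(n)$ for every even $r$. For large $n$ this was proved by Bringmann and Mahlburg \cite{BM} when $r=2,4$, and by Bringmann, Mahlburg, and Rhoades \cite{BMR} in general. Garvan \cite{Ga11} then proved it for all $n\geq1$. Waldherr \cite{Wa} carried the asymptotic theory over to $T<24$ and deduced that $m_{T-2}^r(n)>m_T^r(n)$ for large $n$. Dixit and Yee \cite{DY} proved that $m_T^r(n)\geq m_{T+2}^r(n)$ for all $T$ and $n$.

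All of these inequalities concern the first difference with respect to $T$. For $k\geq0$, we put
\[ \nabla^k m_T^r(n):=\sum_{i=0}^k(-1)^i\binom ki m_{T+2i}^r(n).\]
Our aim is to find all $k$ for which these numbers are nonnegative.

Waldherr's formula indicates where the difficulty lies. It consists of a sum of Bessel functions and a second sum, which is exponentially smaller and comes from the failure of modularity. The first sum is a polynomial in $T$ of degree $\frac r2$. For $k>\frac r2$ it therefore drops out of $\nabla^km_T^r(n)$ altogether, and the inequality can no longer be read off from the main terms, even for large $n$. We show that it nevertheless survives for exactly one more order, and that it does so for every $n$.

\begin{theoremA}
Let $r\geq2$ be even.
\begin{enumerate}[a)]
\item If $0\leq k\leq\frac r2+1$, then for all odd $T\geq1$ and all $n\geq0$ we have
\[ \sum_{i=0}^k(-1)^i\binom ki m_{T+2i}^r(n)\geq0.\]
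The inequality is strict if and only if $n\geq\frac{T+1}{2}$.
\item If $k\geq\frac r2+2$, then for every sufficiently large $n$ there is an odd $T$ for which the inequality is false.
\end{enumerate}
\end{theoremA}

The case $k=1$ is the theorem of Garvan and of Dixit and Yee. To our knowledge, all cases with $k\geq2$ are new. In particular, every even moment is a convex function of $T$. The first inequalities of top order are
\[ m_1^2(n)+m_5^2(n)\geq2m_3^2(n),\qquad m_1^4(n)+3m_5^4(n)\geq3m_3^4(n)+m_7^4(n).\]
The inequalities also hold for the symmetrized moments (Proposition \ref{prop_sym}). For $r=2$ they have a simple meaning: $\frac12\nabla^2m_T^2(n)$ counts the smallest parts which belong to the $\frac{T+1}{2}$-th successive Durfee square (Proposition \ref{prop_spt}). This refines the identity of Andrews.

Our second theorem gives the size of all the differences, with no restriction on $T$. For odd $U\geq5$ we define the positive constant
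\[ C_{r,U}:=\frac{2\,r!}{\sqrt U}\left(\frac{U-3}{6U}\right)^{\frac14}\left(\frac U\pi\right)^{r+1}\sin\left(\frac{\pi}{2U}\right)\sum_{\nu\in\Z}\frac{1}{(2U\nu+1)^{r+1}},\]
and we write $B_s(\cdot)$ for the Bernoulli polynomials.

\begin{theoremB}
Let $T\geq1$ be odd, let $r\geq2$ be even, and let $k\geq0$. The following formulas hold as $n\to\infty$.
\begin{enumerate}[a)]
\item If $k\leq\frac r2$, then
\[ \nabla^km_T^r(n)\sim\frac{2\sqrt3}{(2\pi)^k}\,\frac{r!}{(r-2k)!}\left|B_{r-2k}\left(\tfrac12\right)\right|(24n)^{\frac{r-k}{2}-1}e^{\pi\sqrt{\frac{2n}{3}}}.\]
\item If $k\geq\frac r2+1$ and $U:=T+2k$, then
\[ \nabla^km_T^r(n)\sim(-1)^{k-\frac r2-1}\,C_{r,U}\,n^{-\frac34}e^{\pi\sqrt{\frac{2n}{3}\left(1-\frac3U\right)}}.\]
\end{enumerate}
\end{theoremB}

For $k\leq1$ and small $T$, part a) is due to \cite{BMR} and \cite{Wa}.\footnote{For $k=1$ the constant printed in \cite{Wa} lacks a factor $\frac1\pi$. For $r=2$ our constant agrees with the asymptotic formula for $\spt(n)$ in \cite{Br}.} The exponential in part b) is that of the Andrews--Gordon partition functions with modulus $U$. Thus the inequalities of top order hold with a margin that is exponentially small compared with the individual terms. The two parts together settle all linear inequalities among the $r$-th moments for large $n$.

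\begin{corollary*}
Let $r\geq2$ be even and let $c(x)=\sum_{i=0}^dc_ix^i$ be a real polynomial with $c_d\neq0$. Write $c(x)=(1-x)^k\widetilde c(x)$ with $\widetilde c(1)\neq0$. For all large $n$ the number $\sum_{i=0}^dc_i\,m_{2i+1}^r(n)$ is nonzero. It has the sign of $\widetilde c(1)$ if $k\leq\frac r2$, and the sign of $(-1)^{\frac r2+1}c_d$ otherwise.
\end{corollary*}

We describe the idea behind Theorem A. Replacing $T$ by $T+2$ multiplies the $j$-th term of \eqref{eqn_def} by $q^{j^2}$. Taking moments inserts a polynomial in $q^j/(1-q^j)^2$. These two multipliers are the eigenvalues of two triangular matrices $\bB$ and $\bR$, which have the same eigenvectors and whose entries are power series with nonnegative coefficients. Up to this point we only recast the Bailey chain arguments of \cite{Ga11} and \cite{DY}. The reading of Bailey's lemma as a statement about matrices is taken from Agarwal, Andrews, and Bressoud \cite{AAB} and from Fulman \cite{Fu}.

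A difference in $T$ corresponds to $\bI-\bB$, which has negative entries. The new point is that the product $(\bI-\bB)\bR$ has nonnegative entries, and even dominates $\bB$. As a result, each of the $\frac r2$ linear factors of the moment polynomial absorbs one difference. The initial vector absorbs one more.

For Theorem B we split the generating function into a residue and a Mordell integral, and apply Wright's form of the Circle Method \cite{Wr}. We obtain only the leading terms, and we do not treat absolute moments of odd order.

\section{Preliminaries and Notation}
We collect the classical identities that we use and then fix our notation.

\subsection{Classical identities}
We write $\qbin Ll:=\frac{(q)_L}{(q)_l(q)_{L-l}}$, with the convention that $1/(q)_l=0$ for $l<0$. This is the generating function for partitions into at most $l$ parts of size at most $L-l$. Hence $q^{l^2}\qbin Ll/(q)_l$ generates the partitions with parts at most $L$ whose Durfee square has side $l$, and
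\begin{equation}\label{eqn_durfee}
\sum_{l=0}^L\frac{q^{l^2}}{(q)_l}\qbin Ll=\frac{1}{(q)_L}.
\end{equation}
We need the simplest case of Bailey's lemma and the unit Bailey pair.

\begin{lem}[see \cite{An84}]\label{lem_bailey}
For $L\geq1$ and $j\geq0$ we have
\begin{enumerate}[a)]
\item $\displaystyle\sum_{l=0}^L\frac{q^{l^2}}{(q)_{L-l}(q)_{l-j}(q)_{l+j}}=\frac{q^{j^2}}{(q)_{L-j}(q)_{L+j}}$,
\item $\displaystyle\sum_{i=1}^L\frac{(-1)^{i-1}q^{\frac{i(i-1)}{2}}(1+q^i)}{(q)_{L-i}(q)_{L+i}}=\frac{1}{(q)_L^2}$.
\end{enumerate}
\end{lem}

The Eulerian polynomial $A_r$ is defined by $\sum_{m\geq1}m^rx^m=xA_r(x)/(1-x)^{r+1}$. It is monic and palindromic of degree $r-1$. By a theorem of Frobenius \cite{Fr}, its roots are simple and negative.

\begin{lem}\label{lem_euler}
Let $r=2\rho$ with $\rho\geq1$. There are real numbers $\alpha_1,\dots,\alpha_{\rho-1}>4$ such that
\[ (1-x)\sum_{m\in\Z}m^rx^{|m|}=2(1+x)\frac{x}{(1-x)^2}\prod_{s=1}^{\rho-1}\left(1+\frac{\alpha_sx}{(1-x)^2}\right).\]
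\end{lem}
\begin{proof}
The left hand side is $2xA_r(x)/(1-x)^r$. As $A_r$ is palindromic of odd degree, it vanishes at $-1$, and its other roots come in pairs $\xi,\xi^{-1}$. Such a pair contributes the factor $(1-x)^2+\alpha x$ with $\alpha=2-\xi-\xi^{-1}>4$.
\end{proof}

\subsection{Notation}
Throughout, $r=2\rho$ and $T=2\kappa+1$, with $\rho\geq1$ and $\kappa\geq0$. We set
\[ M_T^r(q):=\sum_{n\geq0}m_T^r(n)q^n.\]
For any quantity $X_T$ indexed by $T$ we let $\nabla X_T:=X_T-X_{T+2}$. For $j\geq1$ we abbreviate
\[ b_j:=q^{j^2},\qquad R_j:=\frac{q^j}{(1-q^j)^2},\qquad w_j:=(-1)^{j-1}q^{\frac{j(j-1)}2}(1+q^j).\]

For $f,g\in\R[[q]]$ we write $f\succeq g$ if all coefficients of $f-g$ are nonnegative. Vectors and matrices have entries in $\R[[q]]$ and are indexed by the positive integers. For them, $\succeq$ is meant entrywise. All matrices are lower triangular, so that every product involves only finite sums. We denote the identity matrix by $\bI$, and the vector with all entries equal to $1$ by $\one$. Limits of formal power series are taken in the $q$-adic topology, and hence preserve $\succeq$.

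\section{Relation of Moments to Triangular Matrices}
By \eqref{eqn_def} and Lemma \ref{lem_euler}, we have for every $k\geq0$
\begin{equation}\label{eqn_moment}
\nabla^kM_T^r(q)=\frac{2}{(q)_\infty}\sum_{j=1}^\infty w_j\,b_j^\kappa(1-b_j)^kR_j\prod_{s=1}^{\rho-1}(1+\alpha_sR_j).
\end{equation}
In this section we remove the alternating signs from sums of this shape. For $1\leq i\leq L$ we define
\[ \bB_{L,i}:=q^{i^2}\qbin Li,\qquad\bR_{L,i}:=R_i\,\frac{(q)_i}{(q)_L}.\]
For $j\geq1$ we let $v_j$ be the vector with entries
\[ v_j(L):=\frac{(q)_L}{(q)_{L-j}(q)_{L+j}}.\]
Note that $v_j(L)=0$ for $L<j$.

\begin{lem}\label{lem_eigen}
We have $\bB v_j=b_jv_j$ and $\bR v_j=R_jv_j$.
\end{lem}
\begin{proof}
The first identity is Lemma \ref{lem_bailey} a), multiplied by $(q)_L$. For the second, put $\gamma(i):=(q)_iv_j(i)$ and $\gamma(0):=0$. For $i\geq j$ we have
\[ \gamma(i-1)=\frac{(1-q^{i-j})(1-q^{i+j})}{(1-q^i)^2}\,\gamma(i)=\left(1-\frac{R_i}{R_j}\right)\gamma(i).\]
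Hence $R_i\gamma(i)=R_j(\gamma(i)-\gamma(i-1))$. This also holds for $1\leq i<j$, where both sides vanish. Summing over $1\leq i\leq L$ and dividing by $(q)_L$ gives the claim.
\end{proof}

\begin{prop}\label{prop_transfer}
Let $\bG$ be a lower triangular matrix such that $\bG v_j=g_jv_j$ for all $j\geq1$, where $g_j\in\R[[q]]$. Then
\[ \frac{1}{(q)_\infty}\sum_{j=1}^\infty w_j(1-b_j)g_j=\lim_{L\to\infty}(\bG\one)(L).\]
\end{prop}
\begin{proof}
Let $u$ be the vector with entries $u(L):=1/(q)_L$. Lemma \ref{lem_bailey} b) says that $u=\sum_jw_jv_j$, where the sum is finite in each entry. Equation \eqref{eqn_durfee} says that $(\bI-\bB)u=\one$, since only the term $l=0$ is missing from $\bB u$. By Lemma \ref{lem_eigen} we obtain
\[ (\bG\one)(L)=\sum_{j=1}^Lw_j(1-b_j)g_jv_j(L).\]
Here $v_j(L)\in\Z[[q]]$ tends to $1/(q)_\infty$ as $L\to\infty$, and $w_j$ is divisible by $q^{j(j-1)/2}$. We may therefore pass to the limit termwise.
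\end{proof}

\section{Positivity of the matrix $(\bI-\bB)\bR$}
We set $\bQ:=(\bI-\bB)\bR$, so that $\bQ v_j=(1-b_j)R_jv_j$. The following evaluation is the main step in the proof of Theorem A.

\begin{prop}\label{prop_Q}
For $1\leq i\leq L$ we have
\begin{equation}\label{eqn_Q}
\bQ_{L,i}=\frac{q^i}{1-q^i}\sum_{a=0}^{i-1}q^{ai}\qbin{L-i+a}{a}.
\end{equation}
Moreover, $\bQ\succeq\bB\succeq0$.
\end{prop}
\begin{proof}
By the definitions and by \eqref{eqn_durfee},
\[ \bQ_{L,i}=R_i(q)_i\left(\frac{1}{(q)_L}-\sum_{l=i}^L\frac{q^{l^2}}{(q)_l}\qbin Ll\right)=R_i(q)_i\sum_{l=0}^{i-1}\frac{q^{l^2}}{(q)_l}\qbin Ll.\]
The last sum generates the partitions with parts at most $L$ whose Durfee square has side less than $i$. We count these partitions in a second way. The condition on the Durfee square says that fewer than $i$ parts have size at least $i$. The parts smaller than $i$ are unrestricted and contribute $1/(q)_{i-1}$. The partitions into exactly $a$ parts from $\{i,\dots,L\}$ are generated by $q^{ai}\qbin{L-i+a}{a}$. Therefore
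\[ \sum_{l=0}^{i-1}\frac{q^{l^2}}{(q)_l}\qbin Ll=\frac{1}{(q)_{i-1}}\sum_{a=0}^{i-1}q^{ai}\qbin{L-i+a}{a}.\]
Since $R_i(q)_i/(q)_{i-1}=q^i/(1-q^i)$, this proves \eqref{eqn_Q}.

Every summand in \eqref{eqn_Q} has nonnegative coefficients. We keep only the one with $a=i-1$ and use $\qbin Li=\frac{1-q^L}{1-q^i}\qbin{L-1}{i-1}$. This yields
\[ \bQ_{L,i}-\bB_{L,i}\succeq\frac{q^{i^2}}{1-q^i}\qbin{L-1}{i-1}-q^{i^2}\qbin Li=\frac{q^{i^2+L}}{1-q^i}\qbin{L-1}{i-1}\succeq0.\qedhere\]
\end{proof}

We draw two consequences at once. Following Andrews \cite{An07} and Dixit and Yee \cite{DY}, we consider the symmetrized moments
\[ \mu_T^r(n):=\sum_{m\in\Z}\binom{m+\rho-1}{2\rho}N_T(m,n).\]

\begin{prop}\label{prop_sym}
For $0\leq k\leq\rho+1$ and all $T$ and $n$, we have $\nabla^k\mu_T^r(n)\geq0$.
\end{prop}
\begin{proof}
We have
\[ (1-x)\sum_{m\in\Z}\binom{m+\rho-1}{2\rho}x^{|m|}=\frac{x^\rho(1+x)}{(1-x)^{2\rho}}.\]
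Hence \eqref{eqn_def} and Propositions \ref{prop_transfer} and \ref{prop_Q} give
\[ \sum_{n\geq0}\nabla^{\rho+1}\mu_T^r(n)q^n=\frac{1}{(q)_\infty}\sum_{j\geq1}w_jb_j^\kappa(1-b_j)^{\rho+1}R_j^\rho=\lim_{L\to\infty}(\bB^\kappa\bQ^\rho\one)(L)\succeq0.\]
For fixed $n$ the moments vanish once $T$ is large. Any sequence $X_T$ with this property satisfies
\begin{equation}\label{eqn_sum}
\nabla^kX_T=\sum_{i\geq0}\nabla^{k+1}X_{T+2i},
\end{equation}
and so the cases $k\leq\rho$ follow.
\end{proof}

The first differences $\nabla\mu_T^r(n)$ are the generalized higher order $\spt$-functions of \cite{DY}. Proposition \ref{prop_sym} shows in particular that these functions are themselves nonincreasing in $T$.

For the second consequence we recall the Durfee dissection of Andrews \cite{An79}. If the Durfee square of a partition has side $l$, we say that the first $l$ rows belong to it. The second Durfee square is the Durfee square of the partition formed by the remaining rows, and so on. Every row belongs to exactly one of these squares. Let $\spt^{(h)}(n)$ be the number of rows, in all partitions of $n$, which are smallest parts and belong to the $h$-th square.

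\begin{prop}\label{prop_spt}
For $h\geq1$ we have
\[ m_{2h-1}^2(n)-2m_{2h+1}^2(n)+m_{2h+3}^2(n)=2\,\spt^{(h)}(n).\]
\end{prop}
\begin{proof}
Let $y_h(L)$ be the generating function for $\spt^{(h)}$, restricted to partitions with parts at most $L$. Suppose that row $a+1$ is a smallest part, of size $i$. It belongs to the first square if and only if $a\leq i-1$. The $a$ rows above it have sizes in $\{i,\dots,L\}$. The row itself and all rows below it have size $i$. By \eqref{eqn_Q} this means that $y_1=\bQ\one$.

Removing the rows of the first square shows that $y_{h+1}=\bB y_h$. Hence $y_h=\bB^{h-1}\bQ\one$. Now apply Proposition \ref{prop_transfer} and \eqref{eqn_moment} with $k=r=2$.
\end{proof}

For example, $m_1^2(5)-2m_3^2(5)+m_5^2(5)=70-84+20=6$. The three rows counted by $\spt^{(1)}(5)$ lie in the partitions $5$, $3+2$, and $1+1+1+1+1$. Summing Proposition \ref{prop_spt} over $h$ returns the identity of Andrews.

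\section{Asymptotic Expansions for the Generating Functions $\nabla^kM_T^r(q)$}
From now on $q=e^{-z}$, where $z=t+iy$ and $t>0$. In this section $z$ tends to $0$ in the sector $|y|\leq200t$. There we have $|z|\asymp t$ and $\re\frac1z\asymp\frac1t$. All estimates are uniform in the sector, and the implied constants may depend on $T$, $r$, and $k$. The transformation law of the Dedekind $\eta$-function gives
\begin{equation}\label{eqn_eta}
\frac{1}{(q)_\infty}\sim\sqrt{\frac{z}{2\pi}}\,e^{\frac{\pi^2}{6z}}.
\end{equation}

We introduce the even meromorphic function
\begin{equation}\label{eqn_H}
H(v):=4\,r!\,\sinh\left(\frac v2\right)\sum_{\nu\in\Z}\frac{1}{(v+2\pi i\nu)^{r+1}}.
\end{equation}
Its poles lie in $2\pi i\Z$, and $H(v)=2\,r!\,v^{-r}(1+O(v^2))$ near $0$. By the Lipschitz summation formula, for $\re v>0$ we have
\[ H(v)=e^{\frac v2}(1-e^{-v})\sum_{m\in\Z}m^re^{-|m|v}.\]
Thus $H$ decays as $|\re v|\to\infty$. Since $H(v+2\pi i)=-H(v)$, both $H$ and $H'$ are bounded on every set which has positive distance from $2\pi i\Z$. By \eqref{eqn_def}, for odd $U\geq1$ we have
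\begin{equation}\label{eqn_MH}
(q)_\infty M_U^r(q)=\sum_{j=1}^\infty(-1)^{j-1}e^{-\frac{Uzj^2}{2}}H(jz).
\end{equation}

\begin{lem}\label{lem_split}
For small $z$ in the sector we have $(q)_\infty M_U^r(q)=P_U(z)+J_U(z)$, where
\begin{align*}
P_U(z)&:=\frac12\Res_{s=0}\frac{\pi e^{-Uzs^2/2}H(sz)}{\sin\pi s},\\
J_U(z)&:=-\int_{\R+\frac i2}\frac{e^{-Uzs^2/2+\pi is}H(sz)}{1-e^{2\pi is}}\,ds.
\end{align*}
\end{lem}
\begin{proof}
Let $g(s)$ be the odd function whose residue is taken in $P_U$. The poles of $H(sz)$ have imaginary parts $2\pi\nu\re\frac1z$ with $\nu\in\Z$. For small $z$, the only poles of $g$ in the strip $|\im s|\leq\frac12$ are therefore the integers. By \eqref{eqn_MH}, the residues add up to $2P_U(z)-2(q)_\infty M_U^r(q)$.

We integrate over rectangles whose vertical sides pass through half-integers. Because of the Gaussian factor, these sides contribute nothing in the limit. As $g$ is odd, the sum of the residues equals $-\frac{1}{\pi i}\int_{\R+i/2}g(s)\,ds$. This is $-2J_U(z)$, since
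\[ \frac{1}{\sin\pi s}=\frac{-2ie^{\pi is}}{1-e^{2\pi is}}.\qedhere\]
\end{proof}

\subsection{The contribution from the residue}
We use the expansion
\[ \frac{\pi s}{\sin\pi s}=\sum_{a\geq0}\beta_{2a}s^{2a},\qquad\beta_{2a}=\frac{(2\pi)^{2a}}{(2a)!}\left|B_{2a}\left(\tfrac12\right)\right|>0.\]

\begin{lem}\label{lem_P}
If $k\leq\rho$, then $\nabla^kP_T(z)\sim r!\,\beta_{r-2k}\,z^{k-r}$. If $k\geq\rho+1$, then $\nabla^kP_T(z)=0$.
\end{lem}
\begin{proof}
The operator $\nabla^k$ multiplies $e^{-Tzs^2/2}$ by $(1-e^{-zs^2})^k$. Hence $\nabla^kP_T(z)$ is $r!\,z^{k-r}$ times the coefficient of $s^{r-2k}$ in
\[ \frac{\pi s}{\sin\pi s}\cdot e^{-\frac{Tzs^2}{2}}\left(\frac{1-e^{-zs^2}}{zs^2}\right)^k\frac{(sz)^rH(sz)}{2\,r!}.\]
This is a power series in $s$, so the coefficient vanishes if $2k>r$. Its coefficients are polynomials in $z$, and for $z=0$ it reduces to $\pi s/\sin\pi s$. This gives the claim for $2k\leq r$.
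\end{proof}

\subsection{The contribution from the Mordell integral}
\begin{lem}\label{lem_J}
For each odd $U\geq1$ we have
\[ J_U(z)=-\sqrt{\frac{2\pi}{Uz}}\,e^{-\frac{\pi^2}{2Uz}}\left(H\left(\frac{\pi i}{U}\right)+O\left(t^{\frac12}\right)\right).\]
If $U\geq3$, then
\begin{equation}\label{eqn_Hvalue}
(-1)^\rho H\left(\frac{\pi i}U\right)=4\,r!\left(\frac U\pi\right)^{r+1}\sin\left(\frac\pi{2U}\right)\sum_{\nu\in\Z}\frac1{(2U\nu+1)^{r+1}}>0.
\end{equation}
\end{lem}
\begin{proof}
We move the path of integration to the horizontal line through $s_0:=\frac{\pi i}{Uz}$. No pole is crossed, because $0<\im s_0<2\pi\re\frac1z$. With $s=s_0+x$, completing the square gives
\[ J_U(z)=-e^{-\frac{\pi^2}{2Uz}}\int_\R e^{-\frac{Uzx^2}{2}}\,\frac{H\left(\frac{\pi i}{U}+zx\right)}{1-e^{2\pi i(s_0+x)}}\,dx.\]
The denominator is $1+O(t)$, uniformly in $x$. The line $\frac{\pi i}{U}+z\R$ has distance at least $\frac{\pi t}{U|z|}\gg1$ from $2\pi i\Z$, so $H$ and $H'$ are bounded on it. The quotient in the integral is therefore $H(\frac{\pi i}U)+O(t+t|x|)$. The first claim now follows from
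\[ \int_\R e^{-\frac{Uzx^2}2}dx=\sqrt{\frac{2\pi}{Uz}}\qquad\text{and}\qquad\int_\R e^{-\frac{Utx^2}{2}}(t+t|x|)\,dx\ll1.\]

The identity in \eqref{eqn_Hvalue} is immediate from \eqref{eqn_H}. For $\nu\geq0$, the terms with indices $\nu$ and $-\nu-1$ add up to
\[ (2U\nu+1)^{-r-1}-(2U\nu+2U-1)^{-r-1},\]
which is positive for $U\geq3$.
\end{proof}

\subsection{Asymptotic expansion of $\nabla^kM_T^r$ near $q=1$}
\begin{prop}\label{prop_major}
Let $z\to0$ with $|y|\leq200t$. If $k\leq\rho$, then
\[ \nabla^kM_T^r(e^{-z})\sim\frac{r!\,\beta_{r-2k}}{\sqrt{2\pi}}\,z^{k-r+\frac12}e^{\frac{\pi^2}{6z}}.\]
If $k\geq\rho+1$ and $U=T+2k$, then
\[ \nabla^kM_T^r(e^{-z})\sim\frac{(-1)^{k-\rho-1}}{\sqrt U}\left|H\left(\frac{\pi i}{U}\right)\right|e^{\frac{\pi^2}{6z}\left(1-\frac3U\right)}.\]
\end{prop}
\begin{proof}
We apply $\nabla^k$ to Lemma \ref{lem_split}. If $k\leq\rho$, the integrals are exponentially small by Lemma \ref{lem_J}, and the residue dominates. If $k\geq\rho+1$, the residue vanishes by Lemma \ref{lem_P}. Since $\re\frac1z\asymp\frac1t$ and $H(\frac{\pi i}U)\neq0$, the term $(-1)^kJ_U(z)$ is then exponentially larger than all the other terms of $\nabla^kJ_T(z)$. In both cases it remains to multiply by \eqref{eqn_eta}.
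\end{proof}

\section{The Circle Method}
\subsection{The minor arc}
For $k\geq\rho+1$ the growth near $q=1$ may be as slow as $e^{\pi^2/(15t)}$. We therefore need a bound on the rest of the circle with an explicit constant below $\frac{\pi^2}{15}=0.6579\ldots$

\begin{lem}\label{lem_minor}
For $200t\leq|y|\leq\pi$ we have $\nabla^kM_T^r(e^{-z})\ll e^{0.655/t}$.
\end{lem}
\begin{proof}
Taking absolute values in \eqref{eqn_def} gives
\[ (q)_\infty\nabla^kM_T^r(q)\ll\sum_{j\geq1}e^{-\frac{tj(j-1)}2}\sum_{m\geq1}m^re^{-tm}\ll t^{-r-2}.\]
Furthermore,
\[ \log\frac{1}{|(q)_\infty|}\leq\sum_{m\geq1}\frac{1}{m|e^{mz}-1|}\leq\frac{1}{|e^z-1|}+\frac1t\sum_{m\geq2}\frac{1}{m^2}.\]
We have $|e^z-1|\geq2|\sin\frac y2|\geq\frac{2|y|}{\pi}$. The right hand side is therefore at most
\[ \frac1t\left(\frac{\pi}{400}+\frac{\pi^2}{6}-1\right)<\frac{0.653}{t}.\qedhere\]
\end{proof}

\subsection{The major arc}
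The next lemma is a standard form of Wright's method \cite{Wr}. We include the short proof.

\begin{lem}\label{lem_wright}
Let $F(q)=\sum_nf(n)q^n$ be holomorphic for $|q|<1$. Let $\lambda\neq0$ and $\delta$ be real, and let $A>A'>0$. Suppose that, as $t\to0$, we have
\begin{align*}
F(e^{-z})&\sim\lambda z^\delta e^{A/z}&&\text{uniformly for }|y|\leq200t,\\
F(e^{-z})&\ll e^{A'/t}&&\text{uniformly for }200t\leq|y|\leq\pi.
\end{align*}
Then
\[ f(n)\sim\frac{\lambda}{2\sqrt{\pi A}}\left(\frac An\right)^{\frac\delta2+\frac34}e^{2\sqrt{An}}.\]
\end{lem}
\begin{proof}
We choose $t=\sqrt{A/n}$ in Cauchy's formula
\[ f(n)=\frac1{2\pi}\int_{-\pi}^\pi F(e^{-z})e^{nz}\,dy.\]
The range $|y|\geq200t$ contributes $O(e^{(A+A')/t})$, which is negligible. In the remaining range we substitute $y=t^{3/2}x$. Then
\[ \frac Az+nz=\frac{2A}{t}-Ax^2\,\frac tz.\]
For fixed $x$ we have $z/t\to1$. Throughout the range, $(z/t)^\delta$ is bounded and $\re(t/z)\geq(1+200^2)^{-1}$. By dominated convergence, this range contributes
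\[ (1+o(1))\frac{\lambda}{2\pi}\,t^{\delta+\frac32}e^{\frac{2A}t}\int_\R e^{-Ax^2}dx,\]
which is the asserted expression.
\end{proof}

\section{Proof of the main theorems}
We begin with Theorem B, because part b) of Theorem A depends on it.

\subsection{Proof of Theorem B}
\begin{proof}[Proof of Theorem B]
We apply Lemma \ref{lem_wright} to $F=\nabla^kM_T^r$ with $A'=0.655$. Its hypotheses are provided by Proposition \ref{prop_major} and Lemma \ref{lem_minor}.

If $k\leq\rho$, then $A=\frac{\pi^2}{6}$ and $\delta=k-r+\frac12$. We obtain
\[ \nabla^km_T^r(n)\sim r!\,\beta_{r-2k}\left(\frac{\sqrt{24n}}{2\pi}\right)^{r-k}\frac{2\sqrt3}{24n}\,e^{\pi\sqrt{\frac{2n}3}}.\]
Inserting the value of $\beta_{r-2k}$ gives part a).

If $k\geq\rho+1$, then $U=T+2k\geq5$. Hence $A=\frac{\pi^2}6\left(1-\frac3U\right)\geq\frac{\pi^2}{15}>A'$, and $\delta=0$. We obtain
\[ \nabla^km_T^r(n)\sim(-1)^{k-\rho-1}\left|H\left(\frac{\pi i}U\right)\right|\frac{A^{\frac14}}{2\sqrt{\pi U}}\,n^{-\frac34}e^{2\sqrt{An}}.\]
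By \eqref{eqn_Hvalue}, this is part b).
\end{proof}

\begin{proof}[Proof of the Corollary]
We expand $c(x)=\sum_{l=k}^de_l(1-x)^l$. Then $e_k=\widetilde c(1)$ and $e_d=(-1)^dc_d$, and
\[ \sum_{i=0}^dc_i\,m_{2i+1}^r(n)=\sum_{l=k}^de_l\,\nabla^lm_1^r(n).\]
If $k\leq\rho$, Theorem B shows that the term $l=k$ dominates all the others. Its sign is that of $e_k$. If $k\geq\rho+1$, the term $l=d$ dominates. Its sign is that of $(-1)^{d-\rho-1}e_d=(-1)^{\rho+1}c_d$.
\end{proof}

\subsection{Proof of Theorem A}
\begin{proof}[Proof of Theorem A]
We first treat $k=\rho+1$. Consider the matrix
\[ \bG:=\bQ\,\bB^\kappa\prod_{s=1}^{\rho-1}\left(\bI-\bB+\alpha_s\bQ\right).\]
By Lemma \ref{lem_eigen}, the vector $v_j$ is an eigenvector of $\bG$ with eigenvalue
\[ g_j=b_j^\kappa(1-b_j)^\rho R_j\prod_{s=1}^{\rho-1}(1+\alpha_sR_j).\]
Comparing \eqref{eqn_moment} with Proposition \ref{prop_transfer}, we see that
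\[ \nabla^{\rho+1}M_T^r(q)=2\lim_{L\to\infty}(\bG\one)(L).\]
Since $\alpha_s>1$, Proposition \ref{prop_Q} shows that $\bI-\bB+\alpha_s\bQ\succeq\bI$. It also shows that $\bQ\succeq0$ and $\bB\succeq0$. Hence $\bG\succeq\bQ\bB^\kappa\succeq0$, and
\[ (\bG\one)(L)\succeq\bQ_{L,1}\,(\bB_{1,1})^\kappa=\frac{q^{\kappa+1}}{1-q}.\]
Thus $\nabla^{\rho+1}m_T^r(n)$ is nonnegative for all $T$ and $n$, and positive for $n\geq\kappa+1=\frac{T+1}2$. By \eqref{eqn_sum}, both statements pass to every $k\leq\rho$. The series \eqref{eqn_moment} is divisible by $q^{\kappa+1}$, so equality holds for $n\leq\kappa$. This proves part a).

For part b), Theorem B shows that $\nabla^{\rho+2}m_1^r(n)<0$ for all large $n$. Fix such an $n$ and let $k\geq\rho+2$. If $\nabla^km_T^r(n)$ were nonnegative for all odd $T$, then repeated use of \eqref{eqn_sum} would give $\nabla^{\rho+2}m_1^r(n)\geq0$. This is a contradiction.
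\end{proof}

\end{document}
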